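\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{claim}{Claim}
\newenvironment{pfclaim}{\begin{trivlist}\item[]{\it Proof of Claim.}}{\end{trivlist}}

\newcommand{\Pom}{P_{\omega}}
\newcommand{\VT}{V_{T}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\lift}[1]{\mathrel{\overline{T}{#1}}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\sse}{\subseteq}
\newcommand{\wi}{\eqslantless}
\newcommand{\nb}{\nabla}
\newcommand{\hs}{\heartsuit}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\bv}{{\textstyle\bigvee}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\bcap}{{\textstyle\bigcap}}
\newcommand{\bcup}{{\textstyle\bigcup}}
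\newcommand{\cor}{\mathbin{;}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Base}{\mathit{Base}}
\newcommand{\SRD}{\mathit{SRD}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\bx}{\mathsf{b}}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}

\title{Generalized powerlocales via refinement of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the preservation theorem of Venema, Vickers
and Vosmaer for their functor $\VT$ on frames: $\VT$ preserves regularity and
zero-dimensionality and, if the set functor $T$ maps finite sets to finite
sets, the combination of compactness and zero-dimensionality.
We treat $\VT L$ as a quotient of a frame of downsets, and replace flat sites
and the coverage theorem by an elementary lemma on refining covers.
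For such $T$ the proof shows that compactness is preserved by itself, as these
authors conjectured.

Finally, we use the same lemmas to recover the other theorems on $\VT$,
including the identification of $V_{\Pom}$ with the Vietoris construction.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose in this paper is to derive the preservation properties of
generalized powerlocales directly from one observation: refinement of covers
can be lifted along a set functor.

\subsection{Powerlocales and the cover modality}
\citet{Joh82,Joh85} gave the Vietoris hyperspace a point-free form, as a frame
$VL$ generated by symbols $\Box a$ and $\Diamond a$, with $a$ in a frame $L$.
In modal logic these two operators can be traded for a single cover modality
$\nb$, which takes a finite set of formulas as its argument.
\citet{Mos99} saw that relation lifting gives a meaning to $\nb$ for any set
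functor $T$ that preserves weak pullbacks. Axioms for $\nb$ were then developed
by \citet{PV07}, \citet{BPV08} and \citet{KKV12}.

\citet{VVV13} read these axioms as a frame presentation, and so obtained the
\emph{$T$-powerlocale} $\VT L$. We refer to their paper as VVV, with the
numbering of the arXiv version. They show that $\VT$ is a functor, and that it
is Johnstone's $V$ when $T$ is the finite power set functor $\Pom$.

\subsection{Preservation properties}
VVV culminates in the following preservation theorem (Theorems 4.9 and 4.15
there), where $T$ is standard, finitary and preserves weak pullbacks.
\begin{enumerate}
\item[(A)] If $L$ is regular, then so is $\VT L$.
\item[(B)] If $L$ is zero-dimensional, then so is $\VT L$.
\item[(C)] If $L$ is compact and zero-dimensional, and $T$ maps finite sets to
finite sets, then $\VT L$ is compact and zero-dimensional.
\end{enumerate}
Their proof first presents $\VT L$ by a flat site. For (C) they build a second
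flat site on the complemented elements of $L$, and prove its frame compact by
adapting a result of \citet{Vic06}. The coverage theorem then supplies
suplattice homomorphisms between the two frames, which are shown to be mutually
inverse. In their \S5 they conjecture that compactness is preserved without
the help of zero-dimensionality.

Related liftings of set functors have since been studied by \citet{ES14} for
Stone spaces, and by \citet{BGV22} for topological spaces, using predicate
liftings. We know of no other proof of (A)--(C), and of no earlier solution of
the conjecture.

\subsection{Contribution}
We prove (A)--(C) from the definition of $\VT L$, assuming only the basic laws
of relation lifting and of frame presentations. No site, coverage theorem or
auxiliary presentation is involved. Parts (A) and (B) are Theorem~\ref{t:reg}.
For (C) it is easier to prove the conjecture itself
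(Theorem~\ref{t:compact}). Every finite cover $X$ of $L$ gives a finite cover
$\{\nb\xi\mid\xi\in TX\}$ of $\VT L$, and we show that these refine all covers
of $\VT L$ when $L$ is compact.

Several ingredients are adapted from VVV. Lemma~\ref{l:down}(1) is their
Corollary~3.6, with the same argument, and Lemma~\ref{l:cov} isolates a
calculation from their Lemmas 3.10 and 4.7. Lemma~\ref{l:wi} is their
Lemma~4.8; we keep their choice of a separating cover and shorten the rest.
Our refinement lemma, Lemma~\ref{l:ref}, is close to their Lemma~3.23 and to a
step in the proof of their Theorem~3.21. The important difference is that it
provides one relation on $L$ that serves for all generators simultaneously.
This is what allows us to apply the compactness of $L$.

Proving compactness by describing the finite covers in advance is a method
familiar from the point-free Tychonoff theorem \citep{Coq92,Vic06}. The
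congruence with which we implement it is a variant of the saturation
construction of \citet{Joh84}.

\medskip
\paragraph{\textit{Overview}}
After the preliminaries in \S\ref{s:prelim}, we define $\VT L$ and prove three
lemmas about it in \S\ref{s:VT}. The proof of the preservation theorem is
completed in \S\ref{s:pres}. In \S\ref{s:further}, on which that proof does not
depend, we deduce the remaining theorems of VVV on $\VT$. We close with two
questions in \S\ref{s:fw}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Set functors}
We write $P$ and $\Pom$ for the covariant power set and finite power set
functors, $\Gr f$ for the graph of a function, $R\cor S$ for the composite
`first $R$, then $S$', and $R^{\smile}$ for the converse of $R$.

\begin{convention}
Throughout, $T$ is an endofunctor on the category of sets that preserves weak
pullbacks, is \emph{standard} (it preserves inclusions), and is
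\emph{finitary} ($TX$ is the union of the sets $TA$ with $A\sse X$ finite).
\end{convention}

For each $\al\in TX$ there is then a least finite set $\Base(\al)\sse X$ with
$\al\in T\Base(\al)$ \citep[see][]{KKV12}.

\subsection{Relation lifting}
The \emph{lifting} of a relation $R\sse X\times Y$ with projections $\pi,\pi'$
is
\[
\Tb R:=\{(T\pi(\zeta),T\pi'(\zeta))\mid\zeta\in TR\}\sse TX\times TY.
\]
The following laws are classical; \citet[\S3]{KKV12} give an account.

\begin{fact}
\label{f:rl}
Relation lifting has these properties:
\begin{enumerate}
\item $\Tb(\Gr f)=\Gr(Tf)$, so that $\Tb$ preserves diagonals;
\item $\Tb$ is monotone, and $\Tb(R^{\smile})=(\Tb R)^{\smile}$;
\item $\Tb(R\cor S)=\Tb R\cor\Tb S$;
\item $\Tb(R\cap(A\times B))=\Tb R\cap(TA\times TB)$ for $A\sse X$ and $B\sse Y$.
\end{enumerate}
\end{fact}

So an inclusion between composites of relations, graphs, converses and
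restrictions remains true when all its constituents are lifted. We usually
state the inclusion in terms of elements, and indicate this step by the words
\emph{by lifting}. For example, let $R\sse Y\times X$. Lifting the statement
that $R\cor R^{\smile}$ contains the diagonal of $Y$ gives:
\begin{equation}
\label{e:total}
\begin{gathered}
\text{if each $y\in Y$ has an $x\in X$ with $y\mathrel{R}x$,}\\
\text{then each $\eta\in TY$ has a $\xi\in TX$ with $\eta\lift{R}\xi$.}
\end{gathered}
\end{equation}
For $\Phi\in TPX$ we let $\lambda(\Phi):=\{\be\in TX\mid\be\lift{\in}\Phi\}$ be
the set of \emph{lifted members} of $\Phi$.

\subsection{Frames and their presentations}
A \emph{frame congruence} is an equivalence relation on a frame that is
compatible with binary meets and arbitrary joins. Every presentation by
generators and relations determines a frame, and imposing further equations
amounts to dividing by the least frame congruence that contains them
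\citep[Ch.~4]{Vic89}.

For a subset $S$ of a frame $L$, we write $\dn S$ for the downset that it
generates. We use the distributive law in the form
\begin{equation}
\label{e:dist}
\bv(S_1\cap\dots\cap S_n)=\bv S_1\wedge\dots\wedge\bv S_n
\qquad\text{for downsets $S_i\sse L$ and $n\geq0$.}
\end{equation}

A \emph{cover} of $L$ is a subset with join $1$, and $L$ is \emph{compact} if
each cover has a finite subcover. Let $\neg a$ be the largest element whose
meet with $a$ is $0$. We say that $a$ is \emph{well inside} $b$, written
$a\wi b$, if $\neg a\vee b=1$. This implies $a\leq b$, and $a\wi a$ holds iff
$a$ is complemented. The frame $L$ is \emph{regular} if each element is a join
of elements well inside it, and \emph{zero-dimensional} if each element is a
join of complemented elements.

\section{The $T$-powerlocale construction}
\label{s:VT}

In this section we recall the definition of $\VT L$ and describe it as a
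quotient of a frame of downsets. We then express its third axiom in terms of
relations on $L$.

\subsection{The $T$-powerlocale as a quotient}
Fix a frame $L$ and write $\sq$ for $\Tb{\leq}$. By lifting, $\sq$ is a
pre-order on $TL$. We write $\Dn\Gamma$ and $\Dn\al$ for the downsets of
$(TL,\sq)$ generated by a subset $\Gamma$ and by an element $\al$. All downsets
of $TL$ form a frame $\cD$ under union and intersection.

The set of \emph{slim redistributions} of a finite $\Gamma\sse TL$ is
\[
\SRD(\Gamma):=\big\{\Psi\in T\Pom\big(\bcup_{\ga\in\Gamma}\Base(\ga)\big)
\bigm|\ga\lift{\in}\Psi\text{ for all }\ga\in\Gamma\big\}.
\]

\begin{definition}[VVV]
The frame $\VT L$ has generators $\nb\al$, for $\al\in TL$, and relations
\[
\begin{array}{lll}
(\nb1)&\nb\al\leq\nb\be&(\al\sq\be),\\[2pt]
(\nb2)&\bw_{\ga\in\Gamma}\nb\ga\leq
\bv\{\nb(T\bw)\Psi\mid\Psi\in\SRD(\Gamma)\}&(\Gamma\in\Pom TL),\\[2pt]
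(\nb3)&\nb(T\bv)\Phi\leq\bv\{\nb\be\mid\be\in\lambda(\Phi)\}&(\Phi\in TPL).
\end{array}
\]
For any $\Gamma\sse TL$ we abbreviate $[\Gamma]:=\bv\{\nb\ga\mid\ga\in\Gamma\}$.
\end{definition}

\begin{lemma}
\label{l:down}
Let $L$ be a frame.
\begin{enumerate}
\item In the presence of $(\nb1)$, the relation $(\nb2)$ is equivalent to
\[
(\nb2')\qquad\bw_{\ga\in\Gamma}\nb\ga\leq\big[\bcap_{\ga\in\Gamma}\Dn\ga\big]
\qquad(\Gamma\in\Pom TL).
\]
\item The map $[\,\cdot\,]\colon\cD\to\VT L$ is a surjective frame
homomorphism. Its kernel is the least frame congruence that identifies
$\Dn(T\bv)\Phi$ with its subset $\Dn\lambda(\Phi)$, for every $\Phi\in TPL$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1 we show that
$\bcap_{\ga\in\Gamma}\Dn\ga=\Dn\{(T\bw)\Psi\mid\Psi\in\SRD(\Gamma)\}$.
The inclusion $\supseteq$ follows by lifting the fact that $a\in A$ implies
$\bw A\leq a$. For the converse, let $\de$ be a lower bound of $\Gamma$. Put
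$C:=\bcup_{\ga\in\Gamma}\Base(\ga)$, define $u\colon L\to\Pom C$ by
$u(a):=\{c\in C\mid a\leq c\}$, and let $\Psi:=Tu(\de)$. Since $a\leq c\in C$
implies $c\in u(a)$, lifting gives $\ga\lift{\in}\Psi$ for all $\ga\in\Gamma$,
that is, $\Psi\in\SRD(\Gamma)$. Since $a\leq\bw u(a)$, lifting gives
$\de\sq(T\bw)\Psi$.

For part~2, a monotone map $h$ from $TL$ to a frame extends uniquely along
$\al\mapsto\Dn\al$ to a join-preserving map on $\cD$, namely
$U\mapsto\bv\{h(\al)\mid\al\in U\}$. By distributivity, this extension
preserves finite meets iff $h$ satisfies $(\nb2')$. Hence $(\nb1)$ and $(\nb2)$
present $\cD$, and $\VT L$ is the quotient obtained by imposing $(\nb3)$.
Finally, $\Dn\lambda(\Phi)\sse\Dn(T\bv)\Phi$ by lifting the fact that $a\in A$
implies $a\leq\bv A$. So imposing $(\nb3)$ means identifying these two
downsets.
\end{proof}

\subsection{Covering relations}

\begin{definition}
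A relation $R\sse L\times L$ is \emph{covering} if
$a\leq\bv\{x\mid x\mathrel{R}a\}$ for all $a\in L$.
\end{definition}

\begin{lemma}
\label{l:cov}
If $R$ is a covering relation on $L$, then for all $\al\in TL$,
\[
\nb\al\leq\bv\{\nb\xi\mid\xi\lift{R}\al\}.
\]
In particular,
\begin{enumerate}
\item $[TX]=1$ for every cover $X$ of $L$;
\item $\nb\al=0$ unless $\al\in TL^{+}$, where $L^{+}:=L\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $r\colon L\to PL$ by $r(a):=\{x\mid x\mathrel{R}a\}$. Then
$a\leq\bv r(a)$, and $x\in r(a)$ iff $x\mathrel{R}a$. By lifting,
\begin{equation}
\label{e:cov}
\al\sq(T\bv)(Tr(\al))\qquad\text{and}\qquad
\lambda(Tr(\al))=\{\xi\mid\xi\lift{R}\al\}.
\end{equation}
Now apply $(\nb1)$ and $(\nb3)$. For part~1, take $R=X\times L$ to obtain
$1=[TL]\leq[TX]$. For part~2, take for $R$ the diagonal of $L^{+}$, which lifts
to the diagonal of $TL^{+}$.
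\end{proof}

Conversely, each instance of $(\nb3)$ is accounted for by a single covering
relation.

\begin{lemma}[Refinement]
\label{l:ref}
For every $\Phi\in TPL$ there is a covering relation $R\sse{\leq}$ such that,
for all $\xi,\al\in TL$,
\[
\xi\lift{R}\al\sq(T\bv)\Phi\quad\text{implies}\quad\xi\in\Dn\lambda(\Phi).
\]
\end{lemma}

\begin{proof}
Let $x\mathrel{R}a$ mean that $x$ belongs to the finite intersection
\[
\dn a\cap\bcap\{\dn B\mid B\in\Base(\Phi),\ a\leq\bv B\}.
\]
By \eqref{e:dist} this set has join $a$, so $R$ is covering. If
$x\mathrel{R}a\leq\bv B$ with $B\in\Base(\Phi)$, then
$x\mathrel{({\leq}\cor{\in})}B$. The statement follows by lifting.
\end{proof}

\section{Preservation results}
\label{s:pres}

We can now prove the preservation theorem. Parts (A) and (B) are treated in
\S\ref{ss:reg}, and compactness, which gives part (C), in \S\ref{ss:compact}.

\subsection{Regularity and zero-dimensionality}
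\label{ss:reg}

\begin{lemma}
\label{l:wi}
Let $L$ be a frame and $\al,\be\in TL$. If $\al\lift{\wi}\be$, then
$\nb\al\wi\nb\be$.
\end{lemma}

\begin{proof}
Put $A:=\Base(\al)$, $B:=\Base(\be)$ and
\[
X:=\bcap\{\dn\{\neg a,b\}\mid a\in A,\ b\in B,\ a\wi b\}.
\]
By \eqref{e:dist}, $X$ is a cover, so $[TX]=1$ by Lemma~\ref{l:cov}(1). To
prove $\neg\nb\al\vee\nb\be=1$, it therefore suffices to show that each
$\xi\in TX$ with $\nb\xi\wedge\nb\al\neq0$ satisfies $\xi\sq\be$.

For such a $\xi$, $(\nb2')$ and Lemma~\ref{l:cov}(2) provide $\de\in TL^{+}$
with $\xi\sqsupseteq\de\sq\al$. Now for $x\in X$, $d\in L^{+}$, $a\in A$ and
$b\in B$,
\[
x\geq d\leq a\wi b\quad\text{implies}\quad x\leq b,
\]
because the alternative $x\leq\neg a$ would force $d=0$. By lifting,
$\xi\sq\be$.
\end{proof}

\begin{theorem}
\label{t:reg}
Let $T$ be a standard, finitary functor preserving weak pullbacks. Then $\VT$
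preserves regularity, and it preserves zero-dimensionality.
\end{theorem}

\begin{proof}
Every element of $\VT L$ is a join of generators by Lemma~\ref{l:down}, so it
suffices to approximate a generator $\nb\al$.

If $L$ is regular, then $\wi$ is covering, and
\begin{align*}
\nb\al&\leq\bv\{\nb\xi\mid\xi\lift{\wi}\al\}&&\text{(Lemma~\ref{l:cov})}\\
&\leq\bv\{\nb\xi\mid\nb\xi\wi\nb\al\}&&\text{(Lemma~\ref{l:wi}).}
\end{align*}

If $L$ is zero-dimensional and $C$ is its set of complemented elements, then
${\leq}\cap(C\times L)$ is covering. By Lemma~\ref{l:cov}, $\nb\al$ is the join
of the $\nb\xi$ with $\xi\in TC$ and $\xi\sq\al$. Since $c\wi c$ for all
$c\in C$, lifting gives $\xi\lift{\wi}\xi$. Hence each of these $\nb\xi$ is
complemented, by Lemma~\ref{l:wi}.
\end{proof}

\subsection{Compactness}
\label{ss:compact}

\begin{lemma}
\label{l:covers}
Let $L$ be compact, and let $T$ map finite sets to finite sets. If $U\in\cD$
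and $[U]=1$, then $TX\sse U$ for some finite cover $X$ of $L$.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of those $U\in\cD$ that include $TX$ for some finite cover
$X$. Define an equivalence relation on $\cD$ by
\[
U\approx U'\quad\text{iff}\quad\text{for all }W\in\cD,\ \
W\cup U\in\cK\Leftrightarrow W\cup U'\in\cK.
\]

\begin{claim}
\label{c:cong}
The relation $\approx$ is a frame congruence.
\end{claim}

\begin{pfclaim}
The set $\cK$ is upward closed. It is also closed under binary intersections.
Indeed, two finite covers $X,X'$ give the finite cover
$Y=\{x\wedge x'\mid x\in X,\ x'\in X'\}$, and
$TY\sse\Dn TX\cap\Dn TX'$ by \eqref{e:total}. Thus $W\cup(U_1\cap U_2)$ lies in
$\cK$ iff both $W\cup U_1$ and $W\cup U_2$ do, and so $\approx$ is compatible
with binary meets.

For joins, let $U_i\approx U_i'$ for all $i$, and let
$W\cup\bcup_iU_i\in\cK$. As $TX$ is finite for finite $X$, already some
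$W\cup U_{i_1}\cup\dots\cup U_{i_n}$ lies in $\cK$. Replacing each $U_{i_k}$ by
$U'_{i_k}$, one at a time, we find $W\cup\bcup_iU_i'\in\cK$. The converse is
symmetric.
\end{pfclaim}

\begin{claim}
\label{c:nb3}
For all $\Phi\in TPL$ we have $\Dn(T\bv)\Phi\approx\Dn\lambda(\Phi)$.
\end{claim}

\begin{pfclaim}
One implication holds because $\Dn\lambda(\Phi)\sse\Dn(T\bv)\Phi$. For the
other, let $X$ be a finite cover with $TX\sse W\cup\Dn(T\bv)\Phi$, and take $R$
as in Lemma~\ref{l:ref}. Since $R$ is covering, the set
$\{y\mid y\mathrel{R}x\text{ for some }x\in X\}$ is a cover of $L$. By
compactness it has a finite subcover $Y$.

Let $\eta\in TY$. By \eqref{e:total} there is a $\xi\in TX$ with
$\eta\lift{R}\xi$. If $\xi\in W$, then $\eta\in W$, because $R\sse{\leq}$.
Otherwise $\xi\sq(T\bv)\Phi$, and then $\eta\in\Dn\lambda(\Phi)$ by the choice
of $R$. Hence $TY\sse W\cup\Dn\lambda(\Phi)$.
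\end{pfclaim}

By the two claims and Lemma~\ref{l:down}(2), $\approx$ contains the kernel of
$[\,\cdot\,]$. So $[U]=1=[TL]$ implies $U\approx TL$. Since $TL\in\cK$, taking
$W=\varnothing$ gives $U\in\cK$.
\end{proof}

\begin{theorem}
\label{t:compact}
Let $T$ be a standard, finitary functor that preserves weak pullbacks and maps
finite sets to finite sets. If $L$ is compact, then so is $\VT L$. In
particular, $\VT$ preserves the class of compact zero-dimensional frames and
the class of compact regular frames.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:down}, a cover of $\VT L$ has the form $\{[U_i]\mid i\in I\}$
with $U_i\in\cD$. By Lemma~\ref{l:covers}, $TX\sse\bcup_iU_i$ for some finite
cover $X$ of $L$. The finite set $TX$ is contained in the union of finitely
many $U_i$. The corresponding elements $[U_i]$ form a cover, since $[TX]=1$ by
Lemma~\ref{l:cov}(1). For the last statement, add Theorem~\ref{t:reg}.
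\end{proof}

This completes the proof of (A)--(C), and of the conjecture.

\section{Further properties of the $T$-powerlocale}
\label{s:further}

The lemmas of \S\ref{s:VT} also shorten the proofs of the structural results of
VVV, namely their Theorems 3.15, 3.18, 3.21 and 3.26. We take these in turn.

\subsection{The Vietoris powerlocale}
In Johnstone's frame $VL$, the generators $\Box a$ and $\Diamond a$ are subject
to the following relations: $\Box$ preserves finite meets and (non-empty)
directed joins, $\Diamond$ preserves all joins, and
\[
\Box a\wedge\Diamond b\leq\Diamond(a\wedge b),\qquad
\Box(a\vee b)\leq\Box a\vee\Diamond b.
\]
In this subsection $T=\Pom$. Here $\xi\lift{R}\al$ says that each $x\in\xi$ has
an $a\in\al$ with $x\mathrel{R}a$, and each $a\in\al$ has an $x\in\xi$ with
$x\mathrel{R}a$. For $\al\in\Pom L$ put
$\hs\al:=\Box\bv\al\wedge\bw_{a\in\al}\Diamond a$. The case $n=0$ of the next
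lemma is Lemma~3.14 of VVV.

\begin{lemma}
\label{l:box}
For all $S_1,\dots,S_n\sse S\sse L$, the following holds in $VL$:
\[
\Box\bv S\wedge\bw_i\Diamond\bv S_i=
\bv\{\hs\sigma\mid\sigma\in\Pom S,\ \sigma\text{ meets each }S_i\}.
\]
\end{lemma}

\begin{proof}
Only $\leq$ needs an argument. Let first $n=0$. As $\Box$ preserves directed
joins, we may assume that $S$ is finite. For each $s\in S$ we have
$\Box\bv S\leq\Box\bv(S\setminus\{s\})\vee\Diamond s$. Taking the meet over $s$
and distributing gives
\[
\Box\bv S\leq\hs S\vee\bv_{s\in S}\Box\bv(S\setminus\{s\}),
\]
and we conclude by induction on $|S|$. The general case follows by
distributivity, since $\Diamond$ preserves joins and
$\hs\sigma\wedge\Diamond s\leq\hs(\sigma\cup\{s\})$.
\end{proof}

\begin{theorem}
For every frame $L$, the assignment $\nb\al\mapsto\hs\al$ defines an
isomorphism $\varphi\colon V_{\Pom}L\to VL$.
\end{theorem}

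\begin{proof}
The map $\hs$ satisfies $(\nb1)$ because $\Box$ and $\Diamond$ are monotone.
The relation $(\nb3)$ for $\Phi=\{S_1,\dots,S_n\}$ is Lemma~\ref{l:box} with
$S=\bcup_iS_i$. For $(\nb2')$, put $S:=\bcap_{\ga\in\Gamma}\dn\ga\sse L$. With
$a$ ranging over $\bcup\Gamma$, we have
\begin{align*}
\bw_{\ga\in\Gamma}\hs\ga
&=\Box\bv S\wedge\bw_a\Diamond a&&\text{(by \eqref{e:dist})}\\
&\leq\Box\bv S\wedge\bw_a\Diamond\bv(S\cap\dn a)
&&\text{($\Box s\wedge\Diamond a\leq\Diamond(s\wedge a)$)}\\
&=\bv\{\hs\sigma\mid\sigma\sq\ga\text{ for all }\ga\in\Gamma\}
&&\text{(Lemma~\ref{l:box}).}
\end{align*}
So $\varphi$ is a well-defined frame homomorphism.

For the inverse, associate with each downset $S\sse L$ the elements
$\bx(S):=\Pom S$ and $\dm(S):=\{\al\in\Pom L\mid\al\text{ meets }S\}$ of $\cD$.
Clearly $\bx$ preserves finite intersections and directed unions, $\dm$
preserves unions, and
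\[
\bx(S)\cap\dm(S')\sse\dm(S\cap S'),\qquad\bx(S\cup S')\sse\bx(S)\cup\dm(S').
\]
Moreover, $[\bx(S)]$ and $[\dm(S)]$ depend only on $s=\bv S$. To see this, let
$x\mathrel{R}a$ mean that $x\leq a$, and that $x\in S$ in case $a\leq s$. Then
$R$ is covering. If $\xi\lift{R}\al$, then $\al\in\bx(\dn s)$ implies
$\xi\in\bx(S)$, and $\al\in\dm(\dn s)$ implies $\xi\in\dm(S)$. Hence
$[\bx(\dn s)]=[\bx(S)]$ and $[\dm(\dn s)]=[\dm(S)]$ by Lemma~\ref{l:cov}.

It follows that $\psi(\Box a):=[\bx(\dn a)]$ and
$\psi(\Diamond a):=[\dm(\dn a)]$ respect Johnstone's relations, and so define a
homomorphism $\psi\colon VL\to V_{\Pom}L$. We have
\[
\psi\varphi(\nb\al)=\big[\bx(\dn\al)\cap\bcap_{a\in\al}\dm(\dn a)\big]
=[\Dn\al]=\nb\al.
\]
Finally, Lemma~\ref{l:box} gives $\varphi\psi(\Box a)=\Box a$ (take $S=\dn a$
and $n=0$) and $\varphi\psi(\Diamond a)=\Diamond a$ (take $S=L$ and
$S_1=\dn a$).
\end{proof}

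\subsection{Categorical properties}
Let $T'$ satisfy the same assumptions as $T$, and let $\rho\colon T'\to T$ be a
natural transformation. VVV require $\rho$ to respect relation lifting and to
commute with $\Base$. We do not need the second condition, and the first always
holds: if $\zeta\in T'R$ witnesses $\xi\mathrel{\overline{T'}R}\be$, then
$\rho_R(\zeta)$ witnesses $\rho(\xi)\lift{R}\rho(\be)$.

\begin{theorem}
The construction $\VT$ is an endofunctor on frames, with
$\VT f(\nb\al)=\nb\,Tf(\al)$. Every natural transformation $\rho\colon T'\to T$
induces a natural transformation $\widehat\rho\colon\VT\to V_{T'}$, given by
\[
\widehat\rho_L(\nb\al)=\bv\{\nb\be\mid\be\in T'L,\ \rho(\be)\sq\al\}.
\]
\end{theorem}

\begin{proof}
Let $f\colon L\to M$ be a frame homomorphism. We start with an observation.
\begin{itemize}
\item[($*$)] Let $\Gamma\sse TL$ be finite, and let $\de\in T'M$ satisfy
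$\rho(\de)\sq Tf(\ga)$ for all $\ga\in\Gamma$. Then some $\be\in T'L$ satisfies
$\de\sq T'f(\be)$ and $\rho(\be)\sq\ga$ for all $\ga\in\Gamma$.
\end{itemize}
Indeed, following VVV, put $C:=\bcup_{\ga\in\Gamma}\Base(\ga)$ and define
$g\colon M\to L$ by $g(m):=\bw\{c\in C\mid m\leq f(c)\}$. Then $m\leq fg(m)$,
and $m\leq f(c)$ implies $g(m)\leq c$ for $c\in C$. By lifting,
$\be:=T'g(\de)$ is as required, since $\rho(\be)=Tg(\rho(\de))$.

The map $\al\mapsto\nb\,Tf(\al)$ satisfies $(\nb1)$ by lifting, and $(\nb2')$
by ($*$) for the identity transformation. It satisfies $(\nb3)$ because
$Tf\circ T\bv=T\bv\circ TPf$ and, by lifting, every lifted member of
$TPf(\Phi)$ is the image under $Tf$ of a lifted member of $\Phi$. Hence $\VT f$
is well defined, and the functor laws are immediate on generators.

Since $\rho_L$ is monotone, $U\mapsto[\rho_L^{-1}(U)]$ is a frame homomorphism
$\cD\to V_{T'}L$. Let $\Phi\in TPL$, take $R$ as in Lemma~\ref{l:ref}, and
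suppose that $\rho(\be)\sq(T\bv)\Phi$. Then $\xi\mathrel{\overline{T'}R}\be$
implies $\rho(\xi)\in\Dn\lambda(\Phi)$, so that
$\nb\be\leq[\rho_L^{-1}(\Dn\lambda(\Phi))]$ by Lemma~\ref{l:cov} for $T'$. By
Lemma~\ref{l:down}(2) the homomorphism therefore factors through $\VT L$, which
gives $\widehat\rho_L$. Naturality amounts to the equation
\[
\bv\{\nb\,T'f(\be)\mid\rho(\be)\sq\al\}=\bv\{\nb\de\mid\rho(\de)\sq Tf(\al)\}.
\]
Here $\leq$ holds since $\rho(T'f(\be))=Tf(\rho(\be))\sq Tf(\al)$, and $\geq$
follows from ($*$) with $\Gamma=\{\al\}$.
\end{proof}

\subsection{Flat sites}
A \emph{flat site} is a pre-order with a relation $\lhd$ between its elements
and its subsets, such that $\be\sq\al\lhd\Gamma$ implies $\be\lhd\Delta$ for
some $\Delta\sse\Dn\be\cap\Dn\Gamma$. It presents the frame given by the
relations $(\nb1)$, $(\nb2')$, and $\nb\al\leq[\Gamma]$ for $\al\lhd\Gamma$.

\begin{theorem}
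Put $\al\lhd\lambda(\Phi)$ whenever $\Phi\in TPL$ and $\al\sq(T\bv)\Phi$. Then
$(TL,\sq,\lhd)$ is a flat site, and it presents $\VT L$.
\end{theorem}

\begin{proof}
Let $\be\sq\al\sq(T\bv)\Phi$, take $R$ as in Lemma~\ref{l:ref}, and put
$\Delta:=\{\xi\mid\xi\lift{R}\be\}$. Then $\be\lhd\Delta$ by \eqref{e:cov}, and
$\Delta\sse\Dn\be\cap\Dn\lambda(\Phi)$ by the choice of $R$. Given $(\nb1)$,
the relations coming from $\lhd$ are equivalent to $(\nb3)$, so
Lemma~\ref{l:down}(1) gives the second statement.
\end{proof}

\section{Future work}
\label{s:fw}

We mention two questions that the results above leave open.

\subsection*{Compact Hausdorff spaces}
Suppose that $T$ maps finite sets to finite sets. By Theorem~\ref{t:compact},
$\VT$ restricts to compact regular frames, and hence, by duality, gives an
endofunctor on compact Hausdorff spaces. VVV anticipated this consequence and
asked for a direct description of the functor. Lemma~\ref{l:covers} determines
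the open covers of the resulting spaces up to refinement, and may be a useful
starting point.

\subsection*{Constructivity}
Like VVV in their treatment of $\VT$, we have used classical logic, for
instance when deciding whether an element of a frame is $0$. For $V$ itself,
their Theorem~4.2 gives a topos-valid proof that compactness is preserved. It
would be interesting to know under which assumptions on $T$ the proof of
Lemma~\ref{l:covers} can be carried out in an arbitrary topos.

\end{document}
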